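\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{H^1_\alpha}
\newcommand{\one}{\mathbf 1}

\title[Elementary LWP for NLS with point interaction]
{An elementary proof of local well-posedness in the energy space for the 2D NLS with point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the planar nonlinear Schr\"odinger equation with a
point interaction is locally well posed in the energy space for every power
$p>1$, with conservation laws, Strichartz regularity, blow-up alternative and
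continuous dependence. The linear estimates are derived from the free ones,
starting from the observation that conservation of mass makes the coefficient
of the singularity square integrable in time. The nonlinear estimate is
H\"older's inequality. No wave operators, singular $L^r$-Sobolev theory or
Hardy inequalities are needed.
\end{abstract}

\maketitle

\section{Introduction}

This note is devoted to the initial value problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu=\Delta_\alpha u\pm|u|^{p-1}u,\\
u(0)=u_0,
\end{cases}
\end{equation}
for a complex-valued function $u(t,x)$, $x\in\R^2$, with $p>1$. Here
$\Delta_\alpha$, $\alpha\in\R$, is the self-adjoint realization of $-\Delta$
with a point interaction at the origin. It is the standard model for an
impurity of zero range, see \cite[Chapter I.5]{AGHH}.

To describe the energy space, fix $\lambda>0$ so large that
\[
\Gamma:=\alpha+\frac{\gamma+\log(\sqrt\lambda/2)}{2\pi}>0,
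\]
where $\gamma$ is Euler's constant, and let $G=(\lambda-\Delta)^{-1}\delta$.
For $2\le\rho<\infty$ put
\[
H^{1,\rho}_\alpha=\{u=\phi+qG:\ \phi\in W^{1,\rho}(\R^2),\ q\in\mathbb C\},
\]
with a norm equivalent to $\|\phi\|_{W^{1,\rho}}+|q|$. We call $\phi$ the
regular part and $q$ the charge of $u$. The energy space is
$\Ha=H^{1,2}_\alpha$, and on it $\Delta_\alpha$ has the quadratic form
\[
F(u)=\|\nabla\phi\|_{L^2}^2+\lambda\big(\|\phi\|_{L^2}^2-\|u\|_{L^2}^2\big)
+\Gamma|q|^2 .
\]
As usual in the plane, a pair $(a,\rho)$ is admissible if
$\frac1a+\frac1\rho=\frac12$ and $2\le\rho<\infty$. Our purpose is to give a
simple proof of the following theorem of Forcella and Georgiev
\cite[Theorem 1.1]{FG}.

\begin{theorem}\label{thm}
Let $\alpha\in\R$, $p>1$, and take either sign in \eqref{NLS}. For every
$u_0\in\Ha$ the following hold:\smallskip

\noindent\textit{(i)} problem \eqref{NLS} has a unique maximal solution
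$u\in C((-T_{\min},T_{\max});\Ha)$, with
$T_{\min},T_{\max}\in(0,\infty]$;\smallskip

\noindent\textit{(ii)} the mass and the energy
\[
M(u)=\|u\|_{L^2}^2,\qquad
E(u)=\frac12F(u)\pm\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}
\]
are constant along $u$;\smallskip

\noindent\textit{(iii)}
$u\in L^a_{\rm loc}((-T_{\min},T_{\max});H^{1,\rho}_\alpha)$ for every
admissible pair $(a,\rho)$;\smallskip

\noindent\textit{(iv)} if $T_{\max}<\infty$, then $\|u(t)\|_{\Ha}\to\infty$ as
$t\nearrow T_{\max}$, and likewise at $-T_{\min}$;\smallskip

\noindent\textit{(v)} if $u_{0,n}\to u_0$ in $\Ha$ and
$I\subset(-T_{\min},T_{\max})$ is a compact interval, then for large $n$ the
solution $u_n$ with datum $u_{0,n}$ is defined on $I$, and $u_n\to u$ in
$C(I;\Ha)$.
\end{theorem}

The proof rests on three observations.\smallskip

\noindent(i) A linear solution is a free wave plus the wave emitted by the
point source $q(t)\delta$. The mass of the emitted wave is a multiple of the
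squared $L^2$-norm of the Fourier transform of $q$ on a half-line. Hence
conservation of mass bounds $q$ in $L^2_t$, and the free Strichartz estimates
carry over to $e^{-it\Delta_\alpha}$.\smallskip

\noindent(ii) The regular part of $u$ can be written both as $u-qG$ and as
$(\lambda-\Delta)^{-1}(\lambda+\Delta_\alpha)u$. Using the first formula at low
frequencies and the second at high frequencies, we gain one derivative in these
estimates. Duality then shows that a forcing term in the \emph{ordinary}
space $W^{1,r}$, $1<r<2$, produces a solution in $\Ha$.\smallskip

\noindent(iii) Since $\nabla G\in L^\ell$ for all $1\le\ell<2$, H\"older's
inequality puts $|u|^{p-1}u$ in such a space, with no cut-off at the origin.
\medskip

Let us compare this with earlier work. Well-posedness in the operator domain is
due to Cacciapuoti, Finco and Noja \cite{CFN}. In the energy space it was first
obtained by Fukaya, Georgiev and Ikeda \cite{FGI}, through the abstract theory
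of \cite{OSY}. Proofs by contraction were then given by Georgiev and Rastrelli
\cite{GR1} for $p\ge3$, and by Forcella and Georgiev \cite{FG} and Georgiev and
Rastrelli \cite{GR2} for $p>1$. These four proofs take the Strichartz estimates
from the $L^r$-boundedness of the wave operators, a theorem of Cornean,
Michelangeli and Yajima \cite{CMY}. The last three also need the description of
the $L^r$-domain of $(\lambda+\Delta_\alpha)^{1/2}$ found in \cite{GR1,GR2}. In
addition, \cite{FG} estimates the nonlinearity by means of a logarithmic Hardy
inequality and a Leibniz rule, and refers to \cite[Section 4.4]{Caz} for the
passage from the estimates to the theorem.

None of these results is used below. Beyond basic facts on Sobolev spaces and
the spectral theorem, we quote only two textbook inequalities, \eqref{free} and
\eqref{LP}, in which the point interaction does not appear.

The Strichartz and nonlinear estimates that we obtain are essentially those of
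\cite{CMY,GR1,FG}; our contribution is the shorter route to them. Several
ideas along that route are borrowed. The passage from an $L^2_t$ smoothing
bound to Strichartz estimates via the Christ--Kiselev lemma \cite{CK} is due to
Rodnianski and Schlag \cite{RS}. It was applied to measure potentials in higher
dimensions in \cite{EGG}. In those papers the smoothing bound comes from
resolvent estimates, which observation (i) replaces here. Writing the solution
in terms of its charge is classical for point interactions, see for instance
\cite{CCT}. Contracting in a weaker metric is Kato's idea \cite{Kato}, and our
treatment of the energy and of continuous dependence follows
\cite[Chapter 3]{Caz}. We do not discuss the second result of \cite{FG}, which
concerns finite time blow-up.

\section{Preliminary tools}\label{sec:tools}

All function spaces are over $\R^2$, and $\langle\cdot,\cdot\rangle$ is the
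$L^2$ pairing. Implicit constants depend only on $\alpha,\lambda,p$ and the
Lebesgue exponents.

\subsection{The singular Laplacian}
The function $G(x)=(2\pi)^{-1}K_0(\sqrt\lambda|x|)$ has a logarithmic
singularity at the origin. It decays exponentially, together with its gradient.
Thus
\begin{equation}\label{G}
G\in L^\ell\quad(1\le\ell<\infty),\qquad
\nabla G\in L^\ell\quad(1\le\ell<2),\qquad
G\notin H^1_{\rm loc}.
\end{equation}
In particular the decomposition $u=\phi+qG$ is unique, and we write
$\phi=\Pi u$. Sobolev's inequality gives
\begin{equation}\label{Sob}
\Ha\hookrightarrow L^\rho,\qquad 2\le\rho<\infty.
\end{equation}

Let $L_0=\lambda-\Delta$ and $L=\lambda+\Delta_\alpha$. By definition
\cite{AGHH},
\begin{equation}\label{L}
\mathcal D(L)=\{\phi+qG:\ \phi\in H^2,\ \phi(0)=\Gamma q\},\qquad
Lu=L_0\Pi u=L_0u-q\delta .
\end{equation}
We give $\Ha$ the Hilbert norm
\[
\|u\|_{\Ha}^2=F(u)+\lambda M(u)
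=\|\nabla\phi\|_{L^2}^2+\lambda\|\phi\|_{L^2}^2+\Gamma|q|^2 .
\]
Testing separately against $H^1$ and against $G$, one sees that the
self-adjoint operator associated with this closed form is \eqref{L}. So
$L\ge c>0$, $\Ha=\mathcal D(L^{1/2})$ and $\|u\|_{\Ha}=\|L^{1/2}u\|_{L^2}$. We
put
\[
U(t)=e^{-itL},\qquad U_0(t)=e^{-itL_0}.
\]
The group $U(t)$ is unitary on both $L^2$ and $\Ha$.

\subsection{Classical inequalities}
For admissible $(a,\rho)$, the free Strichartz estimate
\cite[Theorem 2.3.3]{Caz} reads
\begin{equation}\label{free}
\|U_0(t)f\|_{L^a(\R;L^\rho)}\lesssim\|f\|_{L^2}.
\end{equation}
Let $P_K$, $K=1,2,4,\dots$, be the usual smooth inhomogeneous
Littlewood--Paley operators. They are uniformly bounded on $L^\rho$, and
\cite[Theorem 6.4.4]{BL}
\begin{equation}\label{LP}
\|\phi\|_{W^{1,\rho}}^2\lesssim\sum_KK^2\|P_K\phi\|_{L^\rho}^2,
\qquad 2\le\rho<\infty .
\end{equation}
Since $\widehat G$ is a multiple of $(\lambda+|\xi|^2)^{-1}$, we have
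$P_KG(x)=\psi_K(Kx)$ with $\{\psi_K\}$ bounded in the Schwartz class. Moreover
$P_KL_0^{-1}f=(P_KG)*f$. Therefore
\begin{equation}\label{PG}
\|P_KG\|_{L^\rho}\lesssim K^{-2/\rho},\qquad
\|P_KL_0^{-1}f\|_{L^\rho}\lesssim K^{-2}\|f\|_{L^\rho}.
\end{equation}

We also need a form of the Christ--Kiselev lemma \cite{CK}, close to the
embedding $V^2\subset U^a$ in \cite{HHK}. We include the proof.

\begin{lemma}\label{lem:CK}
Let $V(t)$ be a unitary group on $L^2$, let $Y\hookrightarrow L^2$ and
$Z\hookrightarrow L^\rho$ be Banach spaces, and let $2<a<\infty$. Assume that
$\|V(t)f\|_{L^a(0,T;Z)}\le A\|f\|_Y$ for all $f\in Y$. If $0\le w\in L^1(0,T)$
and $h:[0,T]\to Y$ satisfies
\[
\|h(t)-h(s)\|_Y^2\le\int_s^tw\qquad(0\le s\le t\le T),
\]
then
$\|V(t)h(t)\|_{L^a(0,T;Z)}\lesssim A\big(\|h(0)\|_Y+\|w\|_{L^1}^{1/2}\big)$.
\end{lemma}

\begin{proof}
Put $W=\|w\|_{L^1}$; we may assume $W>0$. By repeated bisection, choose nested
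partitions of $[0,T)$ into $2^n$ intervals on each of which $w$ has integral
$2^{-n}W$. Let $h_n$ be the step function that equals, on each such interval,
the value of $h$ at its left endpoint. Then $h_0=h(0)$ and $h_n(t)\to h(t)$ in
$Y$ for every $t<T$. The difference $h_{n+1}-h_n$ has at most $2^n$ nonzero
steps, each of norm at most $(2^{-n}W)^{1/2}$. Applying the hypothesis to each
step and adding $a$-th powers, we get
\[
\|V(t)(h_{n+1}-h_n)(t)\|_{L^a(0,T;Z)}\le A\,2^{n/a-n/2}\,W^{1/2}.
\]
This is summable in $n$ because $a>2$.
\end{proof}

\section{Linear estimates}\label{sec:lin}

In this section $(a,\rho)$ is admissible and $\rho>2$, so that $2<a<\infty$.
Time norms are taken over $(0,1)$ unless otherwise indicated. We begin at the
level of $L^2$.

\begin{prop}\label{prop:L2}
Let $f\in\mathcal D(L)$ and let $q(t)$ be the charge of $U(t)f$. Then
\begin{equation}\label{S0}
\|q\|_{L^2_t}+\|U(t)f\|_{L^a_tL^\rho}\lesssim\|f\|_{L^2}.
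\end{equation}
\end{prop}

\begin{proof}
Put $h(t)=U_0(-t)U(t)f$. By \eqref{L}, $h'(t)=iq(t)U_0(-t)\delta$ in $H^{-2}$.
Integrate in time and use Plancherel's theorem in $x$, with the radial variable
$\tau=\lambda+|\xi|^2$. This gives
\begin{equation}\label{key}
\|h(t)-h(s)\|_{L^2}^2
=\frac1{4\pi}\int_\lambda^\infty
\big|\widehat{\one_{[s,t]}q}(\tau)\big|^2\,d\tau ,
\end{equation}
where $\widehat k(\tau)=\int_\R e^{i\tau\sigma}k(\sigma)\,d\sigma$. Both groups
are unitary, so the left-hand side is at most $4\|f\|_{L^2}^2$ for all real
$s<t$.

To bound $q$, we may suppose by linearity that $f$ lies in the spectral
subspace of $L$ for $(0,2\lambda)$ or in that for $[2\lambda,\infty)$. In the
first case $|q(t)|\lesssim\|f\|_{\Ha}\lesssim\|f\|_{L^2}$. In the second case,
the formula
\[
q(t)=\Gamma^{-1}\langle U(t)L^{1/2}f,L^{1/2}G\rangle
\]
and the spectral theorem show that $q$ is bounded and that $\widehat q$ is a
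measure supported in $[2\lambda,\infty)$. The functions
$\widehat{\one_{[-n,n]}q}$ tend to $\widehat q$ as distributions, and by
\eqref{key} their norms in $L^2(\lambda,\infty)$ are $O(\|f\|_{L^2})$. So
$\widehat q$ is an $L^2$ function on $(\lambda,\infty)$ with the same bound. As
it vanishes on $(-\infty,2\lambda)$, we conclude that
$\|q\|_{L^2(\R)}\lesssim\|f\|_{L^2}$.

Now let $f\in\mathcal D(L)$ be arbitrary. By \eqref{key} and Plancherel's
theorem in time,
\[
\|h(t)-h(s)\|_{L^2}^2\le\frac12\int_s^t|q|^2 .
\]
Since $U(t)f=U_0(t)h(t)$, the bound on the second term in \eqref{S0} follows
from \eqref{free} and Lemma \ref{lem:CK}, with $V=U_0$, $Y=L^2$, $Z=L^\rho$.
\end{proof}

We next add one derivative.

\begin{prop}\label{prop:H1}
For every $f\in\Ha$,
\begin{equation}\label{S1}
\|U(t)f\|_{L^a_tH^{1,\rho}_\alpha}\lesssim\|f\|_{\Ha}.
\end{equation}
\end{prop}

\begin{proof}
The charge of $U(t)f$ is bounded by a multiple of $\|f\|_{\Ha}$, so only
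$\phi=\Pi U(t)f$ has to be estimated. Let $f_1=\one_{(0,4)}(L)f$ and
$f_N=\one_{[N^2,4N^2)}(L)f$ for $N=2,4,8,\dots$, so that
$\sum_NN^2\|f_N\|_{L^2}^2\simeq\|f\|_{\Ha}^2$. By density we may assume that
only finitely many $f_N$ are nonzero. Write $U(t)f_N=\phi_N+q_NG$.

For $K\ge N$ we use $\phi_N=L_0^{-1}U(t)Lf_N$. By \eqref{PG} and \eqref{S0},
\[
\|P_K\phi_N\|_{L^a_tL^\rho}\lesssim(N/K)^2\|f_N\|_{L^2}.
\]
For $K<N$ we use $\phi_N=U(t)f_N-q_NG$. We have
$\|q_N\|_{L^2_t}\lesssim\|f_N\|_{L^2}$ by \eqref{S0}, and
$\|q_N\|_{L^\infty_t}\lesssim\|f_N\|_{\Ha}\lesssim N\|f_N\|_{L^2}$. As
$1-\frac2a=\frac2\rho$, H\"older's inequality gives
$\|q_N\|_{L^a_t}\lesssim N^{2/\rho}\|f_N\|_{L^2}$. Hence, by \eqref{PG} and
\eqref{S0},
\[
\|P_K\phi_N\|_{L^a_tL^\rho}\lesssim(N/K)^{2/\rho}\|f_N\|_{L^2}.
\]
Together these bounds give
\[
K\|P_K\phi\|_{L^a_tL^\rho}\lesssim
\sum_N\min\Big\{\frac NK,\Big(\frac KN\Big)^{1-2/\rho}\Big\}\,N\|f_N\|_{L^2}.
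\]
Since $\rho>2$, this is a convolution with a summable sequence on the dyadic
scale. By \eqref{LP}, Minkowski's inequality and Young's inequality,
\[
\|\phi\|_{L^a_tW^{1,\rho}}^2
\lesssim\sum_KK^2\|P_K\phi\|_{L^a_tL^\rho}^2
\lesssim\sum_NN^2\|f_N\|_{L^2}^2 .\qedhere
\]
\end{proof}

Finally, we pass to the dual estimates. The forcing term is measured in
classical spaces only.

\begin{prop}\label{prop:dual}
Let $1<r<2$ and $0\le s<t\le1$. Let $k\in C([s,t];L^2)$ be bounded with values
in $W^{1,r}$, and put $y=\int_s^tU(-\tau)k(\tau)\,d\tau$. Then $y\in\Ha$ and
\begin{equation}\label{dual}
\|y\|_{L^2}\lesssim|t-s|^{1/2}\sup_\tau\|k(\tau)\|_{L^r},\qquad
\|y\|_{\Ha}\lesssim|t-s|^{1/2}\sup_\tau\|k(\tau)\|_{W^{1,r}}.
\end{equation}
\end{prop}

\begin{proof}
Let $\rho=r'$, $v=\one_{(0,n]}(L)y\in\mathcal D(L)$ and
$\phi(\tau)=\Pi U(\tau)v$. Since $LU(\tau)v=L_0\phi(\tau)$,
\begin{align*}
\|v\|_{L^2}^2&=\langle y,v\rangle=\int_s^t\langle k,U(\tau)v\rangle\,d\tau,\\
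\|v\|_{\Ha}^2&=\langle y,Lv\rangle=\int_s^t\langle k,L_0\phi\rangle\,d\tau
=\int_s^t\big(\langle\nabla k,\nabla\phi\rangle
+\lambda\langle k,\phi\rangle\big)\,d\tau .
\end{align*}
The integration by parts is justified by the density of $C_c^\infty$ in
$H^2\hookrightarrow W^{1,\rho}$. We apply H\"older's inequality in $x$ and the
Cauchy--Schwarz inequality in $\tau$. By \eqref{S0} and \eqref{S1}, and because
$a>2$, we have $\|U(\tau)v\|_{L^2_\tau L^\rho}\lesssim\|v\|_{L^2}$ and
$\|\phi\|_{L^2_\tau W^{1,\rho}}\lesssim\|v\|_{\Ha}$. Thus \eqref{dual} holds
with $v$ in place of $y$, uniformly in $n$. Let $n\to\infty$.
\end{proof}

\section{LWP theory}\label{sec:lwp}

Put $g(z)=\pm|z|^{p-1}z$. We fix $m=\max\{4,\frac2{p-1}\}$ and define
$r\in(1,2)$ by $\frac1r=\frac12+\frac1m$.

\begin{lemma}\label{lem:g}
If $\|u\|_{\Ha},\|v\|_{\Ha}\le R$, then
\begin{equation}\label{g}
\|g(u)-g(v)\|_{L^r}\lesssim R^{p-1}\|u-v\|_{L^2},\qquad
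\|g(u)\|_{W^{1,r}}\lesssim R^p .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Sob}, $|u|^{p-1}$ and $|v|^{p-1}$ have norm $O(R^{p-1})$ in $L^m$ and
in $L^{2m}$. The first estimate follows from
$|g(u)-g(v)|\lesssim(|u|^{p-1}+|v|^{p-1})|u-v|$. Taking $v=0$ gives
$\|g(u)\|_{L^r}\lesssim R^p$. Next, $u=\phi+qG\in W^{1,1}_{\rm loc}$ and $g$ is
$C^1$ in the real sense, so the chain rule holds along almost every line
parallel to an axis. With $\frac1\ell=\frac12+\frac1{2m}$ we obtain
\[
\|\nabla g(u)\|_{L^r}\lesssim
\big\||u|^{p-1}\big\|_{L^m}\|\nabla\phi\|_{L^2}
+|q|\,\big\||u|^{p-1}\big\|_{L^{2m}}\|\nabla G\|_{L^\ell}\lesssim R^p,
\]
by \eqref{G}, since $1<\ell<2$.
\end{proof}

We shall repeatedly use the following consequence of \eqref{Sob} and H\"older's
inequality.
\begin{itemize}
\item[$(*)$] A sequence that is bounded in $\Ha$ and converges in $L^2$
converges weakly in $\Ha$ and strongly in $L^\rho$, for all $2\le\rho<\infty$.
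\end{itemize}
In particular, taking $\rho=2p$, we see that $g(u)\in C(I;L^2)$ whenever
$u\in C(I;L^2)$ is bounded in $\Ha$.

\begin{proof}[Proof of Theorem \ref{thm}]
Replacing $u$ by $e^{-i\lambda t}u$ turns \eqref{NLS} into
$i\partial_tu=Lu+g(u)$ and affects none of the assertions. For
$u\in C(I;\Ha)$, this equation, read in the dual of $\Ha$ and with $u(0)=u_0$,
is equivalent to
\[
u=\Phi(u),\qquad
\Phi(u)(t):=U(t)\Big(u_0-i\int_0^tU(-\tau)g(u(\tau))\,d\tau\Big).
\]
If $u(t)$ is a solution, then so is $\bar u(-t)$. It is therefore enough to
work forward in time.\medskip

\noindent\emph{Existence, uniqueness and blow-up alternative.}
Let $\|u_0\|_{\Ha}\le R$ and $0<T\le1$. By $(*)$, the set
\[
B=\{u\in C([0,T];L^2):\ \|u(t)\|_{\Ha}\le2R\text{ for all }t\}
\]
is complete for the metric $d(u,v)=\sup_t\|u(t)-v(t)\|_{L^2}$. For $u,v\in B$,
\eqref{dual} and \eqref{g} give $\Phi(u)\in C([0,T];\Ha)$ and
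\[
\|\Phi(u)(t)\|_{\Ha}\le R+CT^{1/2}R^p,\qquad
d(\Phi(u),\Phi(v))\le CT^{1/2}R^{p-1}d(u,v).
\]
Choose $T(R)\in(0,1]$ with $CT(R)^{1/2}R^{p-1}\le\frac12$. For every
$T\le T(R)$, the map $\Phi$ is a $\frac12$-contraction of $B$, and its fixed
point is a solution in $C([0,T];\Ha)$. The fixed points $u,v$ corresponding to
two data of norm at most $R$ satisfy
\begin{equation}\label{Lip}
d(u,v)\le2\|u_0-v_0\|_{L^2}.
\end{equation}
Two solutions in $C(I;\Ha)$ that agree at some time lie, after a translation in
time, in a common set $B$. So they agree near that time, and hence on all of
$I$. This proves \textit{(i)}. A solution with $\|u(t)\|_{\Ha}\le R$ extends up
to time $t+T(R)$, which proves \textit{(iv)}. Any compact subinterval of the
lifespan is covered by finitely many steps of equal length, so from now on we
argue on one interval $[0,T]$ as above.\medskip

\noindent\emph{Strichartz regularity.}
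The case $\rho=2$ is contained in \textit{(i)}. For $\rho>2$, put
$h(t)=U(-t)u(t)$. By \eqref{dual} and \eqref{g},
$\|h(t)-h(s)\|_{\Ha}^2\lesssim R^{2p}|t-s|$. Now \textit{(iii)} follows from
\eqref{S1} and Lemma \ref{lem:CK}, with $V=U$, $Y=\Ha$, $Z=H^{1,\rho}_\alpha$
and $w$ constant.\medskip

\noindent\emph{Conservation laws.}
It suffices to consider $M$ and
\[
\mathcal E(u):=E(u)+\frac\lambda2M(u)
=\frac12\|u\|_{\Ha}^2\pm\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}.
\]
The projection $J_n=\one_{(0,n]}(L)$ has norm at most one on $L^2$ and on
$\Ha$. Hence $J_n\Phi$ is also a $\frac12$-contraction of $B$; let $v_n$ be its
fixed point. Since $L$ is bounded on the range of $J_n$, we have
$v_n=J_nv_n\in C^1([0,T];\Ha)$ and
\[
i\partial_tv_n=Lv_n+J_ng(v_n),\qquad v_n(0)=J_nu_0 .
\]
Pairing with $v_n$ and taking the imaginary part, we see that $M(v_n)$ is
constant. Pairing with $\partial_tv_n$ and taking the real part, we see that
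$\mathcal E(v_n)$ is constant. Moreover
\[
d(v_n,u)\le d(J_n\Phi(v_n),J_n\Phi(u))+d(J_nu,u)
\le\tfrac12d(v_n,u)+d(J_nu,u),
\]
and $d(J_nu,u)\to0$ because $u([0,T])$ is compact in $L^2$. Thus
$d(v_n,u)\to0$. It follows that $M(u(t))=M(u_0)$ and, by $(*)$, that
\[
\mathcal E(u(t))\le\liminf_n\mathcal E(v_n(t))
=\lim_n\mathcal E(J_nu_0)=\mathcal E(u_0).
\]
The initial time is arbitrary, so $\mathcal E$ is nonincreasing along every
solution. Applying this also to $\bar u(-t)$ gives \textit{(ii)}.\medskip

\noindent\emph{Continuous dependence.}
We may assume $0\in I$. Take $R=1+\max_I\|u(t)\|_{\Ha}$ and $T\le T(R)$ with
$[0,T]\subset I$. For large $n$ we have $u_n\in B$, and $d(u_n,u)\to0$ by
\eqref{Lip}. Let $t_n\to t$ in $[0,T]$. Then $u_n(t_n)\to u(t)$ in $L^2$, hence
by $(*)$ in $L^{p+1}$ and weakly in $\Ha$. On the other hand
\[
\mathcal E(u_n(t_n))=\mathcal E(u_{0,n})\to\mathcal E(u_0)=\mathcal E(u(t)).
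\]
Therefore $\|u_n(t_n)\|_{\Ha}\to\|u(t)\|_{\Ha}$, and $u_n(t_n)\to u(t)$
strongly in $\Ha$. The same holds along any subsequence, and $u$ is continuous,
so $u_n\to u$ in $C([0,T];\Ha)$. Finitely many repetitions with the same $R$
prove \textit{(v)}.
\end{proof}

\begin{remark}
We have defined $H^{1,\rho}_\alpha$ as in \cite{FG}. For $\rho>2$, the same
symbol denotes in \cite{GR1,GR2} the closed subspace $Z$ on which
$\phi(0)=\Gamma q$. Assertion \textit{(iii)} holds for this smaller space too.
Indeed $U(t)f\in Z$ for $f\in\mathcal D(L)$, so by density \eqref{S1} holds
with values in $Z$, and Lemma \ref{lem:CK} applies with this choice of $Z$.
\end{remark}

\end{document}
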